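# EFX Allocation of Any Number of Chore Types among Specialists

Claude

*Autonomous unpublished manuscript*

## Abstract

We study envy-freeness up to any item (EFX) for indivisible chores with additive costs. Aziz, Lindsay, Ritossa and Suzuki proved that EFX allocations exist for two types of chores, and asked whether they exist for personalized bi-valued costs. He and Tao have since shown that EFX can fail with three types of chores. Existence for bi-valued costs is known for at most four agents, and for personalized bi-valued costs for at most three.

We prove that an EFX allocation exists, and can be computed in polynomial time, for any number of agents and any number of chore types, provided that each agent has one preferred type and is indifferent among the others. Each agent may have her own pair of costs, and there may also be chores that are easy for everyone. This contains the two-type theorem. It also covers every personalized bi-valued instance with at most two distinct sets of easy chores. The problem for arbitrarily overlapping sets of easy chores remains open.

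## 1 Introduction

When indivisible chores are shared among agents, envy cannot always be avoided. One of the strongest standard relaxations of envy-freeness is *envy-freeness up to any item* (EFX) [3]. It asks that an agent's envy disappear as soon as she is relieved of any one of her chores.

Aziz, Lindsay, Ritossa and Suzuki [1] showed that EFX allocations exist when there are two types of chores. For general additive costs, He and Tao [9] found instances without an EFX allocation for every $n\ge 4$. These have only three types of chores, two types of agents and three cost values. The two-type theorem therefore cannot be extended just by allowing more types.

Aziz et al. proposed a different direction. An instance is *personalized bi-valued* if each agent divides the chores into easy and hard ones, and has her own cost for each of the two classes. The counterexamples of [9] are not of this form. However, for an unrestricted number of agents, existence is open even when all agents use the same two costs.

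We consider personalized bi-valued instances in which the agents are *specialists*. The agents form teams, each team has its own type of chore, and an agent finds her team's chores easy. For example, a workshop may have electrical, plumbing and carpentry jobs and several workers of each trade. Each worker dislikes work outside her trade to a different degree. There may also be jobs that suit nobody and jobs that suit everybody.

Such an instance cannot be solved by leaving each team with its own chores. He and Tao [9] give a specialist instance in which every EFX allocation hands some agent a chore of another team, and no EFX allocation is Pareto optimal.

### Contributions

We prove that every specialist instance has an EFX allocation (Theorem 4.1), and that one can be found in polynomial time (Theorem 5.1). The numbers of agents, teams and chores are unrestricted, as are the individual cost ratios. The theorem has three notable special cases.

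- **Two chore types.** This is the EFX theorem of [1], of which we obtain an independent proof.
- **Any number of chore types**, when each agent prefers one type and is indifferent among the others.
- **Personalized bi-valued costs with at most two distinct easy sets** (Corollary 4.2). In particular, for two types of agents, two cost values per agent guarantee EFX, whereas three values do not [9].

The proof lets teams interact through a single integer, the *level*, which is a lower bound on the size of every bundle. For each team we build a connected family of EFX allocations, along which the level and the number of outside chores change in unit steps. A parity argument then synchronizes the teams. If the teams pass to the next level together and run short of chores, we cover the shortfall by passing single chores from team to team.

We do not resolve the full question of [1]: our theorem does not cover arbitrarily overlapping easy sets. Table 1 shows where it stands.

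| Additive chores | Number of agents | EFX |
|---|---|---|
| Three chore types, two agent types, three values | $n\ge4$ | may not exist [9] |
| Two chore types | any | exists [1] |
| Bi-valued | $n\le4$ | exists [9, 17] |
| Personalized bi-valued | $n\le3$ | exists [10] |
| Specialists, any number of chore types | any | **exists, in P** (Theorems 4.1, 5.1) |
| Personalized bi-valued, two easy sets | any | **exists, in P** (Corollary 4.2, Theorem 5.1) |
| Bi-valued, arbitrary easy sets | $n\ge5$ | open |

*Table 1: Existence of EFX allocations.*

## 2 Related Work

EFX allocations of additive chores exist when all agents rank the chores identically [11]. They also exist when all agents but one do so, and when there are at most $2n$ chores [10]. For three agents, Zhang proved existence for at most eight chores [15] and for cost matrices of rank at most two [16]. The general three-agent case is open. For any number of agents, a 2-approximation of EFX always exists [5].

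For bi-valued costs, Zhou and Wu [17] obtained EFX for three agents, and for $n$ agents with at most $n-1$ chores left unallocated. EFX also exists for binary costs [14] and when the ratio of the two costs is at most 2 (see [9, 12]). The closest results to ours are those of Kobayashi, Mahara and Sakamoto [10] for three personalized bi-valued agents, of He and Tao [9] for four bi-valued agents, and of Aziz et al. [1].

The existence questions on efficiency raised in [1] have been answered. Allocations that are envy-free up to one item and Pareto optimal were first found for bi-valued chores [4, 6], and Mahara [13] proved that they exist for all additive chores. For two types of chores with positive costs, EFX is compatible with Pareto optimality [18].

We use several earlier ideas:

- Lemma 4.3 is the top-trading argument of Bhaskar, Sricharan and Vaish [2], as applied in [11].
- Ordering a team by cost ratio around one distinguished agent follows the characterization of efficient allocations in [1].
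- Lemma 4.7 generalizes a transfer between two groups that appears in an example of [9].
- The parity argument in Section 4.4 is the classical solution of the mountain-climbing problem; see [7].

For goods with few item types, see Gorantla, Marwaha and Velusamy [8].

## 3 Preliminaries

There is a set $N$ of $n$ agents and a set $M$ of $m$ chores. Agent $i$ has an additive cost function $c_i$, which corresponds to the valuation $-c_i$ in [1].

**Definition 3.1.** An instance is a *specialist instance* if the agents can be partitioned into nonempty *teams* $N_1,\dots,N_k$, and the chores into possibly empty sets $Z_0,Z_1,\dots,Z_k,H$, so that the following holds after scaling each agent's costs. Every agent $i\in N_j$ has a *ratio* $r_i\ge1$, and
$$
c_i(e)=\begin{cases}1 & \text{if } e\in Z_0\cup Z_j,\\ r_i & \text{otherwise.}\end{cases}
$$
The chores in $Z_0\cup Z_j$ are *easy* for team $j$, and the others are *hard* for it.

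Teammates may have different ratios. An instance with two chore types and positive costs is a specialist instance: group the agents by their preferred type, and put any type that no team claims into $H$.

**Allocation:** An *allocation* $X=(X_1,\dots,X_n)$ is a partition of $M$. When a team is fixed, we write $(a,h)$ for a bundle with $a$ easy and $h$ hard chores. Thus $c_i(a,h)=a+r_ih$.

**Fairness Notion:** Let $\tau_i(S)=c_i(S)-\min_{e\in S}c_i(e)$, with $\tau_i(\emptyset)=0$. An allocation is *EFX* if $\tau_i(X_i)\le c_i(X_{i'})$ for all agents $i,i'$. In our setting,
$$
\tau_i(a,h)=a-1+r_ih\quad (a\ge1),\qquad \tau_i(0,h)=r_i(h-1)\quad (h\ge1).
$$

Agents with costs in $\{0,1\}$ can be included by giving them the ratio $m+1$. At this ratio a bundle with fewer hard chores is always strictly cheaper. Hence EFX for the new costs implies EFX for the original ones, even when chores of cost zero may be removed.

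## 4 EFX

This section is devoted to the following theorem.

**Theorem 4.1.** *Every specialist instance has an EFX allocation.*

**Corollary 4.2.** *A personalized bi-valued instance in which the agents have at most two distinct sets of easy chores has an EFX allocation.*

*Proof.* If the sets are $E\ne E'$, take $Z_0=E\cap E'$, $Z_1=E\setminus E'$, $Z_2=E'\setminus E$ and $H=M\setminus(E\cup E')$. If there is only one easy set, use a single team. ∎

Section 4.1 disposes of $Z_0$. Sections 4.2 and 4.3 give two ways to combine allocations of the individual teams. Section 4.4 shows that one of them always applies, using a lemma about a single team that we prove in Section 4.5.

### 4.1 Chores that are easy for everyone

**Lemma 4.3.** *An EFX allocation of $M\setminus Z_0$ can be turned into an EFX allocation of $M$ in polynomial time.*

*Proof.* We add the chores $e\in Z_0$ one at a time. Let each agent point to the holder of a bundle that is cheapest for her. The pointers contain a cycle, possibly a loop. Give each agent on the cycle the bundle she points to. The collection of bundles is unchanged, so the allocation is still EFX, and the agents on the cycle envy nobody.

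Give $e$ to one of these agents, say $i$. Since $e$ is a cheapest chore for her, $\tau_i(X_i\cup\{e\})=c_i(X_i)$. Hence the allocation remains EFX. ∎

From now on we assume that $Z_0=\emptyset$.

### 4.2 Combining teams at a common level

Fix a team with $g$ agents and $\ell$ easy chores. A *local allocation* specifies a bundle $X_i=(a_i,h_i)$ for each member. We regard its hard chores as *slots*, to be filled later by any chores that are hard for the team.

**Definition 4.4.** Let $K\ge0$ be an integer. A local allocation *has level $K$* if, for all members $i,i'$,
$$
a_i+h_i\ge K,\qquad \tau_i(X_i)\le Kr_i,\qquad \tau_i(X_i)\le c_i(X_{i'}).
$$
A pair of integers $(x,K)$ is a *state* of the team if one of the following holds:

- $x\ge0$, and some local allocation with $\ell$ easy chores and $x$ slots has level $K$;
- $x<0$, and $Kg\le \ell+x\le (K+1)g$.

The number $x$ is the team's net intake of chores. If $x<0$, the team *releases* $-x$ of its easy chores and gives $K$ or $K+1$ of the remaining ones to each member. A local allocation may have several levels. At level $K$, the second inequality implies $h_i\le K+1$.

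**Lemma 4.5.** *Suppose that each team $j$ has a state $(x_j,K)$, with the same $K$, and that $\sum_j x_j=|H|$. Then an EFX allocation exists.*

*Proof.* The number of slots equals $|H|$ plus the number of released chores. Fill the slots with these chores in any way. A team that has slots releases nothing, so each slot receives a chore that is hard for its team. Every bundle now has at least $K$ chores.

Consider $i\in N_j$. If $x_j<0$, then $\tau_i(X_i)\le K$, and every bundle costs her at least $K$. If $x_j\ge0$, the EFX inequalities within her team hold by definition. Every bundle outside her team contains only chores that are hard for her, so it costs her at least $Kr_i\ge\tau_i(X_i)$. ∎

### 4.3 Combining teams between two levels

A team may need one more chore in order to reach the next level. If several teams do, their total intake can pass over $|H|$. We now deal with this situation.

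**Definition 4.6.** A *rise* from a state $(x,K)$ is a step of one of the following two kinds.

- A *lift* goes to a state $(x,K+1)$.
- A *jump* goes to the state $(x+1,K+1)$, where $x\ge0$. It comes with two local allocations $X^-$ and $X^+$ of level $K+1$. Here $X^-$ has $\ell-1$ easy chores and $x+1$ slots, and $X^+$ is obtained from $X^-$ by adding one easy chore. At least one of the following must hold:
  - **(J1)** $\tau_i(X^-_i)\le Kr_i+1$ for every member $i$;
  - **(J2)** some bundle of $X^-$ contains a slot and has size at least $K+2$.

A jumping team can thus spare one easy chore. Under (J1), it tolerates seeing that chore in any outside bundle of size $K+1$. Under (J2), it has a bundle large enough to take the spare chore of any other team.

**Lemma 4.7.** *Suppose that each team $j$ has a rise from a state $(x_j,K)$, with the same $K$, and that $b$ of these rises are jumps. If*
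$$
\sum_j x_j<|H|<\sum_j x_j+b,
$$
*then an EFX allocation exists.*

*Proof.* Let $d=\sum_jx_j+b-|H|$, so that $1\le d\le b-1$. Number the jumping teams $1,\dots,b$, with those satisfying (J1) first. Teams $1,\dots,d$ use their allocation $X^-$, and teams $d+1,\dots,b$ use $X^+$. Every other team uses its state $(x_j,K+1)$.

Each team $j\le d$ has one spare chore $f_j\in Z_j$. We put it into a slot of team $j+1$, as follows.

- If team $j$ satisfies (J1), use any slot. One exists because $x_{j+1}+1\ge1$.
- Otherwise team $j+1$ also fails (J1), so it satisfies (J2). Use a slot in a bundle of size at least $K+2$. Such a bundle exists in both $X^-$ and $X^+$.

The number of slots that remain is
$$
\sum_{j:\,x_j\ge0}x_j+b-d=|H|+\sum_{j:\,x_j<0}(-x_j).
$$
Fill them with $H$ and the released chores. Every slot holds a chore that is hard for its team, and every bundle has at least $K+1$ chores.

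The proof of Lemma 4.5, at level $K+1$, gives every EFX inequality except one kind: that of an agent $i$ in a team $j\le d$ towards the bundle $S$ containing $f_j$. All other chores in $S$ are hard for $i$. If team $j$ satisfies (J1), then
$$c_i(S)\ge Kr_i+1\ge\tau_i(X_i).$$
Otherwise $|S|\ge K+2$, and so
$$c_i(S)\ge(K+1)r_i\ge\tau_i(X_i).\qquad ∎$$

**Example 4.8.** This instance is from [9]. There are two teams of two agents, all with ratio 10, and $|Z_1|=|Z_2|=|H|=3$.

Each team has the state $(1,1)$, given by the bundles $(0,1)$ and $(3,0)$. It has a jump to $(2,2)$ satisfying (J1), in which $X^-$ gives both agents the bundle $(1,1)$. The total intake passes from 2 to 4 and misses $|H|=3$. Lemma 4.7 lets the first team use $X^-$, and fills one slot of the second team with the spare chore of $Z_1$. △

### 4.4 Synchronizing the teams

A *shift* is a step between states $(x,K)$ and $(x+1,K)$. A *walk* is a sequence of states in which consecutive states are joined by a shift or a rise, traversed in either direction. Let $L=m+1$.

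**Lemma 4.9.** *A team with $g$ agents and $\ell$ easy chores has a walk that starts at $(-\ell,0)$ and ends when it first reaches level $L$. The walk has $O(g^2L)$ steps. It can be computed, together with its local allocations, in polynomial time.*

We prove the lemma in Section 4.5. The level along these walks goes down as well as up, so we cannot simply advance all teams together.

*Proof of Theorem 4.1.* Fix a walk from Lemma 4.9 for each team. Divide it into *runs*, the maximal stretches of consecutive states with equal level. The intakes that occur in a run form an interval of integers. Consecutive runs are joined by a rise.

Define a finite graph $\Gamma$. A vertex is a tuple $v=(R_1,\dots,R_k)$ of runs, one for each team, all of the same level. Two vertices are adjacent if their runs are consecutive in every coordinate.

Let $u_j$ and $d_j$ be the numbers of runs next to $R_j$ in its walk that have higher and lower level, respectively. Along an edge, either all coordinates go up or all go down. Therefore
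$$
\deg v=\prod_j u_j+\prod_j d_j .
$$
We determine the vertices of odd degree.

- At a level strictly between $0$ and $L$, we have $u_j+d_j=2$ for every $j$. The two products have the same parity, so the degree is even.
- At level $0$, every $d_j$ is $0$. Moreover $u_j=1$ if $R_j$ is the first run, and $u_j=2$ otherwise. Only the tuple of first runs has odd degree.
- At level $L$, the only vertex is the tuple of last runs, which has degree 1.

Every connected component has an even number of vertices of odd degree. Hence $\Gamma$ contains a path from the tuple of first runs to the tuple of last runs.

For a vertex $v$, let $I(v)$ be the set of sums $\sum_jx_j$, where $x_j$ is an intake occurring in $R_j$. This is an interval of integers. If $|H|\in I(v)$ for some $v$, then Lemma 4.5 applies. So suppose that each $I(v)$ lies entirely below or entirely above $|H|$.

The interval of the first vertex contains $-\sum_j|Z_j|\le0$, so it lies below $|H|$. At the last vertex every bundle has at least $L$ chores. The total intake there is at least $L-\sum_j|Z_j|>|H|$, so this interval lies above $|H|$.

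Some edge of the path therefore has its two intervals on opposite sides of $|H|$. This edge consists of one rise for each team, from states $(x_j,K)$ with a common $K$. If $b$ of these rises are jumps, then one interval contains $\sum_jx_j$ and the other contains $\sum_jx_j+b$. Thus $|H|$ lies strictly between these two numbers, and Lemma 4.7 applies. ∎

### 4.5 Constructing the walk of a team

It remains to prove Lemma 4.9.

If $\ell=0$, every pair $(x,K)$ with $Kg\le x\le(K+1)g$ is a state: give each member $K$ or $K+1$ slots. These states form the required walk, using only shifts and lifts.

Assume now that $\ell\ge1$. Number the members so that $r_1\le\dots\le r_g$, and set $r_0=1$. We check local allocations against a single reference ratio $\rho\ge1$. The *price* of a bundle $(a,h)$ is $a+\rho h$.

**Lemma 4.10.** *Let $Y\ge0$. Suppose that a local allocation with bundles $X_i=(a_i,h_i)$ satisfies the following for every member $i$:*

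- **(C1)** *$a_i+\rho h_i\ge Y$, and if $a_i\ge1$ then $a_i+\rho h_i\le Y+1$;*
- **(C2)** *if $r_i>\rho$, then $h_i=0$;*
- **(C3)** *if $r_i\le\rho$, then $(h_i-2)\rho+r_i\le Y$;*
- **(C4)** *if $r_i<\rho$, then $Y\le h_i\rho+r_i$.*

*Then $\tau_i(X_i)\le c_i(a,h)$ for every member $i$ and every pair $(a,h)$ of nonnegative integers with price at least $Y$. In particular, the allocation has level $\lceil Y/\rho\rceil$.*

*Proof.* Fix $i$ and $(a,h)$ with $a+\rho h\ge Y$. We may assume that $X_i$ is nonempty.

*Case 1: $r_i\ge\rho$.* Then $c_i(a,h)\ge Y$. By (C2), the cost of $X_i$ to $i$ equals its price. If $a_i\ge1$, then $\tau_i(X_i)\le Y$ by (C1). If $a_i=0$, then $r_i=\rho$, and $\tau_i(X_i)=(h_i-1)\rho\le Y$ by (C3).

*Case 2: $r_i<\rho$ and $a_i=0$.* Here $\tau_i(X_i)=(h_i-1)r_i$, so the claim is clear if $h\ge h_i-1$. If $h\le h_i-2$, then (C3) gives
$$
a\ge Y-\rho h\ge(h_i-2-h)\rho+r_i\ge(h_i-1-h)r_i .
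$$
Hence $c_i(a,h)\ge(h_i-1)r_i$.

*Case 3: $r_i<\rho$ and $a_i\ge1$.* By (C1) and (C4), we have $a_i-1\le Y-\rho h_i\le r_i$. So $\tau_i(X_i)\le(h_i+1)r_i$, which settles the case $h\ge h_i+1$. If $h\le h_i$, then
$$
a\ge Y-\rho h\ge a_i-1+(h_i-h)\rho\ge a_i-1+(h_i-h)r_i .
$$
Hence $c_i(a,h)\ge a_i-1+h_ir_i=\tau_i(X_i)$.

Finally, let $K=\lceil Y/\rho\rceil$. Every bundle has price at least $Y$, and so has at least $K$ chores. The other two conditions for level $K$ follow by applying the claim to $(0,K)$ and to the teammates' bundles. ∎

**Distributing the easy chores.** Fix $\rho$ and a vector $\mathbf h=(h_1,\dots,h_g)$ of slot counts. Add the easy chores one at a time, each to a bundle of minimum current price. Let $X^-$ and $X^+$ be the local allocations after $\ell-1$ and after $\ell$ easy chores.

Call the numbers $\rho h_i,\ \rho h_i+1,\ \rho h_i+2,\dots$ the *entries* of agent $i$. The $q$-th easy chore is added to a bundle whose current price is the $q$-th smallest of all entries, counted with multiplicity. Let $Y(\mathbf h)$ be the $\ell$-th smallest entry. Then both $X^-$ and $X^+$ satisfy (C1) with $Y=Y(\mathbf h)$.

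We call $(\rho,\mathbf h)$ *good* if (C2)–(C4) hold with $Y=Y(\mathbf h)$. By Lemma 4.10, both allocations then have level $\lceil Y(\mathbf h)/\rho\rceil$. A good pair therefore gives the state
$$
\Big(\sum_ih_i,\ \lceil Y(\mathbf h)/\rho\rceil\Big).
$$

We need two properties of $Y$. First, adding a slot to an agent raises all her entries by $\rho$. Hence, with componentwise inequalities,
$$
\mathbf h\le\mathbf h'\le\mathbf h+\mathbf 1\quad\Longrightarrow\quad Y(\mathbf h)\le Y(\mathbf h')\le Y(\mathbf h)+\rho. \tag{1}
$$

Second, for $0\le w<g$ let
$$
y_w=\left\lfloor\frac{\ell-1}{g-w}\right\rfloor .
$$
Suppose that $h_i=0$ for all $i>w$. Then $y_w$ is the $\ell$-th smallest entry of the agents $w+1,\dots,g$. Consequently,
$$
Y(\mathbf h)\le y_w,\quad\text{with equality if } \rho h_i\ge y_w\text{ for all } i\le w. \tag{2}
$$

**The beginning of the walk.** Every pair $(x,K)$ with $-\ell\le x\le0$ and $Kg\le\ell+x\le(K+1)g$ is a state. For $x=0$, this is witnessed by an even division of the easy chores. Shifts and lifts through these states lead from $(-\ell,0)$ to $(0,y_0)$. This last state is given by the good pair $(r_0,\mathbf 0)$.

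The walk continues in stages $w=1,\dots,g$. Stage $w$ starts from a good pair $(r_{w-1},\mathbf h)$ such that
$$
h_i=0\ \text{ for } i\ge w,\qquad r_{w-1}h_i\ge y_{w-1}\ \text{ for } i<w. \tag{3}
$$
Each stage consists of a descent followed by an ascent.

#### 4.5.1 The descent of stage $w$

The descent changes the reference ratio from $r_{w-1}$ to $r_w$. It keeps $h_i=0$ for $i\ge w$. Write
$$
y=y_{w-1},\qquad K_0=\lceil y/r_{w-1}\rceil,\qquad K_1=\lceil y/r_w\rceil .
$$
For any $\rho\in[r_{w-1},r_w]$, the pair $(\rho,\mathbf h)$ is good, with $Y(\mathbf h)=y$, whenever
$$
(h_i-2)\rho+r_i\le y\le\rho h_i\qquad\text{for all } i<w. \tag{4}
$$
Indeed, (2) gives $Y(\mathbf h)=y$. Agents $i<w$ have $r_i\le\rho$, and (4) gives (C3) and (C4) for them. Agents $i\ge w$ have $r_i\ge\rho$ and $h_i=0$, so they satisfy (C2)–(C4) automatically.

Condition (4) holds at the start of the stage. We proceed in three steps.

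1. Keep $\rho=r_{w-1}$, and lower $h_1,\dots,h_{w-1}$ to $K_0$, one slot at a time. This preserves (4), and each step is a shift at level $K_0$.

2. For $K=K_0-1,K_0-2,\dots,K_1$ in turn, set $\rho=y/K$. If this range is nonempty, then $y>0$, $K\ge1$ and $r_{w-1}<\rho\le r_w$. Both $h_i=K+1$ and $h_i=K$ satisfy (4) for this $\rho$. The change of $\rho$ is therefore a lift traversed downwards, from level $K+1$ to level $K$. Now lower $h_1,\dots,h_{w-1}$ to $K$ by shifts.

3. Set $\rho=r_w$. The value $h_i=K_1$ satisfies (4), because $(K_1-1)r_w<y\le K_1r_w$. The state does not change.

#### 4.5.2 The ascent of stage $w$

Keep $\rho=r_w$. Call an agent $i\le w$ *eligible* if
$$
(h_i-1)\rho+r_i\le Y(\mathbf h).
$$
While some agent is eligible, add one slot to the eligible agent with the smallest index.

Since $r_i\le\rho$, an agent $i\le w$ who is not eligible has $\rho h_i>Y(\mathbf h)$. By (1), $Y$ never decreases, and each step raises $\lceil Y/\rho\rceil$ by at most one.

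**Claim 1.** *The pair $(\rho,\mathbf h)$ remains good throughout the ascent.*

*Proof.* Only agents $i\le w$ receive slots, so (C2) holds. Eligibility gives (C3) for the recipient of a slot. For the other agents, (C3) persists because $Y$ does not decrease. Condition (C4) concerns only agents $i<w$.

Until $w$ receives her first slot, (2) gives $Y(\mathbf h)=y_{w-1}\le\rho h_i$ for $i<w$. So (C4) holds during this period.

Now let $\mathbf h^\circ$ be the vector just before some step in which $w$ receives a slot. No agent $i<w$ is eligible at $\mathbf h^\circ$, and so
$$
Y(\mathbf h^\circ)+\rho<h_i^\circ\rho+r_i\qquad\text{for all } i<w. \tag{5}
$$
As long as $\mathbf h\le\mathbf h^\circ+\mathbf 1$, (1) and (5) give $Y(\mathbf h)<h_i^\circ\rho+r_i$. This implies (C4). It also shows that an agent $i<w$ with $h_i=h_i^\circ+1$ is not eligible. By induction, $\mathbf h\le\mathbf h^\circ+\mathbf 1$ holds until $w$ receives her next slot, at which point the argument starts again. ∎

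A step that keeps the level is therefore a shift. We now consider the other steps.

**Claim 2.** *A step of the ascent from level $K$ to level $K+1$ is a jump.*

*Proof.* Let $\mathbf h$ be the vector after the step. By Claim 1, its allocations $X^-$ and $X^+$ have level $K+1$. We must verify (J1) or (J2). Since $Y$ is constant until $w$ receives a slot, we have $h_w\ge1$.

*Case 1: $Y(\mathbf h)\le K\rho+1$.* The bundle $(1,K)$ has price at least $Y(\mathbf h)$. Lemma 4.10 gives (J1).

*Case 2: $Y(\mathbf h)>K\rho+1$ and $h_w\le K$.* Write $X^-_w=(a_w,h_w)$. By (C1),
$$
a_w>(K-h_w)\rho+1\ge K-h_w+1 .
$$
So this bundle has size at least $K+2$. It contains a slot, which gives (J2).

*Case 3: $h_w\ge K+1$.* Let $\mathbf h^\circ$ be the vector just before $w$ received her latest slot. She was eligible then, and the level was at most $K$. Hence
$$
K\rho\le h_w^\circ\rho\le Y(\mathbf h^\circ)\le K\rho .
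$$
Thus $h^\circ_w=K$ and $Y(\mathbf h^\circ)=K\rho$.

At least $\ell$ entries of $\mathbf h^\circ$ are therefore at most $K\rho$. None belongs to an agent $i<w$, since those agents were not eligible. Exactly one belongs to $w$. So at least $\ell-1$ belong to agents $i>w$, and these are also entries of $\mathbf h$.

Under $\mathbf h$, all entries of the agents $i\le w$ exceed $K\rho$. It follows that $X^-$ gives every easy chore to an agent $i>w$, each time to a bundle of current price at most $K\rho$. These agents have $\tau_i(X_i^-)\le K\rho\le Kr_i$.

The agents $i\le w$ hold only slots in $X^-$, and each holds at most $K+1$. For the recipient of the present step, this follows from her eligibility when $Y\le K\rho$. For the others, it follows because the previous level was $K$. So these agents also have $\tau_i(X_i^-)\le Kr_i$, and (J1) holds. ∎

#### 4.5.3 The end of a stage

Suppose that $w<g$. By (2), $Y(\mathbf h)\le y_w<L$ throughout the ascent. The level stays below $L$, so the slot counts are bounded and the ascent ends.

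At that point $\rho h_i>Y(\mathbf h)$ for all $i\le w$. The $\ell$ smallest entries then belong to agents $i>w$, and so $Y(\mathbf h)=y_w$. This is condition (3) for stage $w+1$.

If $w=g$, some agent is always eligible, because the smallest entry is at most $Y(\mathbf h)$. The slot counts therefore grow without bound. Since $h_i\le K+1$ at level $K$, so does the level. We stop when it first reaches $L$.

The beginning of the walk and all descents stay at levels below $\ell<L$. Slot counts never exceed $L+1$. They only decrease during a descent and only increase during an ascent. Each stage thus has $O(gL)$ steps, and the whole walk has $O(g^2L)$ steps. Each step takes polynomial time to compute.

This proves Lemma 4.9, and with it Theorem 4.1. ∎

## 5 Algorithm for Computing an EFX Allocation

The graph $\Gamma$ can have exponentially many vertices when there are many teams. The algorithm does not need to construct it.

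**Theorem 5.1.** *For a specialist instance with rational ratios, an EFX allocation can be computed in time polynomial in $n$, $m$ and the encoding length of the ratios.*

**Algorithm 1: Computing an EFX allocation**

1. Set $Z_0$ aside, and compute the walk of Lemma 4.9 for every team.
2. For $K=0,1,\dots,L$, until an allocation is found:
   - (a) Look for one state $(x_j,K)$ on each walk with $\sum_jx_j=|H|$. If such states exist, apply Lemma 4.5.
   - (b) Otherwise look for one rise on each walk, from a state $(x_j,K)$, with $\sum_jx_j<|H|<\sum_jx_j+b$, where $b$ is the number of jumps chosen. If such rises exist, apply Lemma 4.7.
3. Add $Z_0$ using Lemma 4.3.

*Proof of Theorem 5.1.* The proof of Theorem 4.1 shows that one of the searches in step 2 succeeds.

Both searches are dynamic programs over the teams. For each $j$, we store the pairs consisting of a total intake and a number of jumps that teams $1,\dots,j$ can achieve, with one witnessing choice for each pair. The total intake is an integer between $-m$ and $n(L+1)$, and there are at most $n$ jumps. Each table thus has polynomial size, and each team offers polynomially many choices.

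Every reference ratio used is $1$, an input ratio, or a quotient of positive integers at most $m$. So all arithmetic takes polynomial time. The constructions in Lemmas 4.3, 4.5 and 4.7 also take polynomial time. ∎

**Remark.** Both theorems still hold if the chores of $Z_0$ have arbitrary costs in $[0,1]$ that all agents rank identically. Insert them in Lemma 4.3 from most to least costly. In this form the result contains both the theorem for identical rankings [11] and the theorem for two chore types [1].

## 6 Discussion

We have extended the existence of EFX allocations from two types of chores to any number of types, when each agent has one preferred type and is indifferent among the rest.

The examples of He and Tao [9] rule out two natural strengthenings. First, the chores that are hard for an agent cannot be allowed two different costs. Their four-agent instance without an EFX allocation has the form of Definition 3.1 with two teams, except that the other team's chores cost 7 and those of $H$ cost 20. Second, Pareto optimality cannot be added, because no EFX allocation in Example 4.8 is Pareto optimal.

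The main question we leave open is existence for personalized bi-valued costs with arbitrary easy sets. Our proof uses the fact that, once $Z_0$ is removed, a team's easy chores are hard for every other team. This is what allows teams to compare bundles by size alone. When easy sets overlap, it also matters which chores each bundle contains. The case of three agents with general additive costs remains open as well.

## References

[1] H. Aziz, J. Lindsay, A. Ritossa, M. Suzuki. Fair allocation of two types of chores. AAMAS 2023.

[2] U. Bhaskar, A. R. Sricharan, R. Vaish. On approximate envy-freeness for indivisible chores and mixed resources. APPROX 2021.

[3] I. Caragiannis, D. Kurokawa, H. Moulin, A. D. Procaccia, N. Shah, J. Wang. The unreasonable fairness of maximum Nash welfare. *ACM Transactions on Economics and Computation*, 2019.

[4] S. Ebadian, D. Peters, N. Shah. How to fairly allocate easy and difficult chores. AAMAS 2022.

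[5] J. Garg, A. Murhekar. Existence of 2-EFX allocations of chores. 2026.

[6] J. Garg, A. Murhekar, J. Qin. Fair and efficient allocations of chores under bivalued preferences. AAAI 2022.

[7] J. E. Goodman, J. Pach, C. K. Yap. Mountain climbing, ladder moving, and the ring-width of a polygon. *American Mathematical Monthly*, 1989.

[8] P. Gorantla, K. Marwaha, S. Velusamy. Fair allocation of a multiset of indivisible items. SODA 2023.

[9] W. He, B. Tao. EFX for additive chores: Nonexistence, Pareto incompatibility, and bi-valued existence. arXiv:2606.08872, 2026.

[10] Y. Kobayashi, R. Mahara, S. Sakamoto. EFX allocations for indivisible chores: Matching-based approach. *Theoretical Computer Science*, 2025.

[11] B. Li, Y. Li, X. Wu. Almost (weighted) proportional allocations for indivisible chores. WWW 2022.

[12] Z. Lin, X. Wu, S. Zhou. Approximately EFX and fPO allocations for bivalued chores. 2025.

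[13] R. Mahara. Existence of fair and efficient allocation of indivisible chores. SODA 2026.

[14] B. Tao, X. Wu, Z. Yu, S. Zhou. On the existence of EFX (and Pareto-optimal) allocations for binary chores. *Theoretical Computer Science*, 2025.

[15] X. Zhang. EFX allocations for three agents and seven or eight chores. arXiv:2609.10585, 2026.

[16] X. Zhang. EFX allocations of chores for three agents with cost matrices of rank at most two. arXiv:2612.30700, 2026.

[17] S. Zhou, X. Wu. Approximately EFX allocations for indivisible chores. *Artificial Intelligence*, 2024.

[18] EFX and PO allocation exists for two types of chores. arXiv:2612.15762, 2026.
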